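\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathtools}
\usepackage[margin=1.2in]{geometry}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\def\lam{\lambda}
\def\eps{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\title[Maximising partition functions in regular graphs]{On maximising partition functions in regular graphs of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every spin system with at least two dominant phases, and all large $d$, we find the $d$-regular graphs with the largest normalised partition function. If there are $m$ phases, of which $k$ are symmetric, then the maximisers are the unions of $K_{d+1}$'s when $k^2>m$ and the unions of $K_{d,d}$'s otherwise. In particular, for every loopless graph $H$ and all large $d$, the normalised number of homomorphisms to $H$ is maximised by $K_{d,d}$. With a single phase, all $d$-regular graphs are tied up to an exponentially small error, and the maximiser can be a complete multipartite graph with any number of parts. This settles the large-degree form of a conjecture of Galvin, proposed by Sernau: it is true whenever there is more than one phase, and false in general.
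\end{abstract}
\subjclass[2010]{05C60, 05C35, 82B20}

\maketitle

\section{Spin systems and their phases}

A \emph{spin system} consists of a finite set $Q$ of spins, an activity $\lam_i>0$ for each $i\in Q$, and a symmetric matrix of interactions $J_{ij}\in[0,1]$ whose largest entry is $1$. A \emph{configuration} on a finite simple graph $G$ is any map $\chi:V(G)\to Q$, and its weight is
\[ w_G(\chi)=\prod_{v\in V(G)}\lam_{\chi_v}\prod_{uv\in E(G)}J_{\chi_u\chi_v}\,. \]
The \emph{partition function} and the \emph{free energy} are
\[ P_G=\sum_\chi w_G(\chi) \qquad\text{and}\qquad f(G)=\frac{\log P_G}{|V(G)|}\,, \]
with $\log 0=-\infty$. On $d$-regular graphs, scaling $J$ or $\lam$ only adds a constant to $f$, so the assumption on the largest entry of $J$ loses no generality.

Let $H$ be a graph with at least one edge, loops allowed. If $J$ is its adjacency matrix and all activities are $1$, then $P_G$ is the number $\hom(G,H)$ of homomorphisms from $G$ to $H$. An edge with one looped end gives independent sets, a complete graph gives proper colourings, and the fully looped path on three vertices gives the Widom--Rowlinson model.

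Which $d$-regular graph has the largest free energy? Among bipartite graphs the answer is always $K_{d,d}$. This was shown by Kahn \cite{kahn} for independent sets and by Galvin and Tetali \cite{GT} for all $H$, and Sah, Sawhney, Stoner and Zhao \cite{SSSZ} extended it to triangle-free graphs.

Once triangles are allowed, the answer depends on the system, and it has been found one family at a time. It is still $K_{d,d}$ for independent sets \cite{zhao10}, for Zhao's bipartite swapping targets and graphs built from them \cite{zhao11,sernau}, and for proper colourings \cite{SSSZ}. Cohen, Perkins and Tetali \cite{CPT} proved that it is $K_{d+1}$ for the Widom--Rowlinson model. The clique is also the maximiser for a family of related targets \cite{CCPT,sernau} and whenever $J$ is positive semidefinite \cite{SSSZ}.

Galvin \cite{galvin} conjectured that one of these two graphs is a maximiser for every $H$. Sernau \cite{sernau} gave counterexamples for each $d\ge4$. His targets grow with $d$, and he suggested the following repair, which appears as Conjecture~2.10 in Zhao's survey \cite{zhao17}.

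\begin{conj}[Sernau \cite{sernau}; see \cite{zhao17}]\label{conj:sernau}
For every $H$ there is a $d_H$ such that for all $d\ge d_H$ and all $d$-regular $G$,
\[ \hom(G,H)^{1/|V(G)|}\le\max\big\{\hom(K_{d+1},H)^{1/(d+1)},\ \hom(K_{d,d},H)^{1/(2d)}\big\}\,. \]
\end{conj}

To state our results, for $A\subseteq Q$ write
\[ \lam(A)=\sum_{i\in A}\lam_i \qquad\text{and}\qquad A^*=\{j\in Q: J_{ij}=1\text{ for all }i\in A\}\,. \]
A \emph{(dominant) phase} is a set $A$ maximising $\lam(A)\lam(A^*)$. Since $A\subseteq A^{**}$, if $A$ is a phase then so is $A^*$, and $A^{**}=A$. A phase is \emph{symmetric} if $A^*=A$. Throughout, $m$ is the number of phases and $k$ is the number of symmetric phases. For example, $(m,k)=(2,0)$ for independent sets and $(m,k)=(2,2)$ for the Widom--Rowlinson graph.

Our main result solves the extremal problem in large degree for every system with more than one phase.

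\begin{theorem}\label{thm:main}
Fix a spin system with $m\ge2$, and let
\[ K=\begin{cases}K_{d+1}&\text{if }k^2>m,\\ K_{d,d}&\text{if }k^2\le m.\end{cases} \]
There are $c>0$ and $d_0$ such that for all $d\ge d_0$, every connected $d$-regular graph $G\ne K$ satisfies
\[ f(G)\le f(K)-\frac{c}{d^2}\,. \]
Hence $P_G\le P_K^{|V(G)|/|V(K)|}$ for every $d$-regular $G$, with equality if and only if $G$ is a union of copies of $K$.
\end{theorem}

The second statement follows from the first because the free energy of a graph is a weighted average of the free energies of its components. The order $d^{-2}$ of the gap is best possible (see the end of Section~\ref{sec:prelim}).

A loopless graph has no symmetric phase, so its phases come in pairs $A\neq A^*$. This gives:

\begin{cor}\label{cor:loopless}
Let $H$ be any loopless graph with at least one edge. For all large $d$ and all $d$-regular $G$,
\[ \hom(G,H)\le\hom(K_{d,d},H)^{|V(G)|/(2d)}\,, \]
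with equality if and only if $G$ is a union of $K_{d,d}$'s.
\end{cor}

Sernau's counterexamples are loopless, so the threshold on $d$ has to depend on $H$.

For an example with both outcomes, take a graph with $e\ge2$ edges and no cycle of length $3$ or $4$, and put a loop on every vertex. The Widom--Rowlinson graph is the smallest case. The only possible phases are edges, single vertices and closed neighbourhoods. If the original graph has maximum degree at most $3$, then $k=e$ and $m=e+2n_3$, where $n_3\le 2e/3$ is the number of vertices of degree $3$. So $k^2>m$, and $K_{d+1}$ is the maximiser for large $d$. If the maximum degree is at least $4$, then $k=0$ and the maximiser is $K_{d,d}$.

The hypothesis $m\ge2$ cannot be removed.

\begin{theorem}\label{thm:single}
\leavevmode
\begin{enumerate}
\item[(a)] For every spin system with $m=1$ there is $c>0$ such that, for all large $d$, any two $d$-regular graphs satisfy $|f(G)-f(G')|\le e^{-cd}$.
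\item[(b)] For every $\ell\ge3$ there is a graph $H$ with $m=1$ such that, for every positive multiple $d$ of $\ell-1$, the unique connected $d$-regular graph maximising $\hom(G,H)^{1/|V(G)|}$ is the complete $\ell$-partite graph with parts of size $d/(\ell-1)$.
\end{enumerate}
\end{theorem}

Thus Conjecture~\ref{conj:sernau} holds for every $H$ with $m\ge2$. For $m=1$ it can fail, but only by an exponentially small amount.

\subsection*{Discussion and related work}

Galvin \cite{galvin} estimated $\hom(K_{d,d},H)$ and $\hom(K_{d+1},H)$ by counting phases, and determined which of the two graphs has the larger free energy for large $d$. So the comparison of these two candidates is his, and the content of Theorem~\ref{thm:main} is that no other graph does as well. Galvin also proved Conjecture~\ref{conj:sernau} up to a factor $1+o(1)$. An entropy bound of Kahn, extended by Madiman and Tetali \cite{MT}, gives the largest free energy up to an error $O(1/d)$. This is at least as large as the difference between the two candidates, and it exceeds the gap in Theorem~\ref{thm:main} by a factor of order $d$.

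Our proof begins with the argument behind that bound, applied in a random order as in Radhakrishnan's proof of Bregman's theorem \cite{radha}. We reveal the spins on a sparse random set, a device familiar from the pinning lemma \cite{montanari}, and use them to assign a phase to each vertex. To the precision we need, $\log P_G$ is then bounded by the entropy of this assignment. A typical vertex either has a symmetric phase, which determines the phases of about $d$ vertices or more, or has a phase which determines those of about $2d$ vertices or more. The entropy per vertex is therefore at most about $(\log k)/d$ or $(\log m)/(2d)$. Near equality, we find an approximate clique or biclique joined to the rest of $G$ by only $o(d)$ edges, and such pieces can be analysed with exponentially small errors.

The use of entropy to show that configurations follow dominant phases is well established on bipartite graphs; see Engbers and Galvin \cite{EG} and Peled and Spinka \cite{PS}. Lemma~\ref{lem:local} below is in the spirit of the restricted partition functions of $K_{d,d}$ used in \cite{PS}.

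\section{Proof of Theorem \ref{thm:main}}

\subsection{Preliminaries}\label{sec:prelim}

The letters $c$ and $C$ denote positive constants that may change from line to line. They, and all implied constants, depend only on the spin system. We always take $d$ to be large.

Scale the activities so that $\lam(A)\lam(A^*)=1$ for every phase $A$. Symmetric phases then have $\lam(A)=1$. Let $q=|Q|$, and fix $\theta\in(0,1)$ such that every entry of $J$ other than $1$ is at most $\theta$. For a phase $A$, let $\pi_A$ be the probability distribution on $Q$ with $\pi_A(i)=\lam_i/\lam(A)$ for $i\in A$. Since $J\le1$, deleting edges never decreases the weight of a configuration.

We write $\Ent$ for Shannon entropy. For a random configuration $\chi$, a set $T$ of vertices and a random variable $Y$, put
\[ \Ent_\lam(\chi_T\mid Y)=\Ent(\chi_T\mid Y)+\sum_{v\in T}\E\log\lam_{\chi_v}\,. \]
This quantity obeys the chain rule, does not increase under further conditioning, and is $O(|T|)$ in absolute value. For a probability distribution $\nu$ and a non-negative function $w$ on a finite set, Jensen's inequality gives
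\begin{equation}\label{eq:gibbs}
\sum_x\nu(x)\log\frac{w(x)}{\nu(x)}\le\log\sum_xw(x)\,,
\end{equation}
with equality when $\nu$ is proportional to $w$. In particular, for $U\subseteq Q$ and $y\ge0$,
\begin{equation}\label{eq:onesite}
\Ent_\lam(\chi_v)\le\log\big(\lam(U)+e^{-y}\lam(Q)\big)+y\,\P[\chi_v\notin U]\,.
\end{equation}

We first treat graphs close to a clique or a biclique. A graph is \emph{$(p,\eps)$-dense} if its vertex set is the union of two non-empty \emph{sides} $L$ and $M$, either equal or disjoint, such that $|L|,|M|\le(1+\eps)p$ and each vertex of either side has at least $(1-\eps)p$ neighbours in the other. If the sides are disjoint we call every phase \emph{admissible}. If $L=M$, only the symmetric phases are admissible. A configuration is \emph{$A$-pure} if $\chi(L)\subseteq A$ and $\chi(M)\subseteq A^*$, and \emph{impure} if it is not $A$-pure for any admissible $A$.

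\begin{lemma}\label{lem:dense}
For every spin system there are $\eps_0,c>0$ such that, for all large $p$, the impure configurations on any $(p,\eps_0)$-dense graph have total weight at most $e^{-cp}$.
\end{lemma}

\begin{proof}
Let $\eps=\eps_0$ be small. Call a spin \emph{popular} on a side if it occurs there at least $2\sqrt\eps\,p$ times. A vertex of one side is non-adjacent to at most $2\eps p$ vertices of the other, so it has at least $\sqrt\eps\,p$ neighbours with each spin that is popular on the other side. Let $A$ and $B$ be the sets of spins popular on $L$ and on $M$. They are non-empty, and they are equal if $L=M$. It is enough to bound the weight of the impure configurations with a given pair $(A,B)$.

Suppose that $B\not\subseteq A^*$. Then at least $\eps p^2$ edges have interaction at most $\theta$, and the total weight is at most $C^p\theta^{\eps p^2}$.

Suppose that $B\subseteq A^*$ and $\lam(A)\lam(B)<1$. At most $2q\sqrt\eps\,p$ vertices of $L$ have spins outside $A$, and likewise for $M$ and $B$. Ignoring all edges, the total weight is at most
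\[ e^{O(\sqrt\eps\log(1/\eps))p}\,\big(\lam(A)\lam(B)\big)^{p/2}\,. \]

In the remaining case $A$ is an admissible phase and $B=A^*$. Call a vertex \emph{wrong} if it is in $L$ with a spin outside $A=B^*$, or in $M$ with a spin outside $B=A^*$. A wrong vertex meets at least $\sqrt\eps\,p$ edges of interaction at most $\theta$. An impure configuration has a wrong vertex, and each edge meets at most two of them. So the total weight is at most
\[ e^{O(\eps)p}\Big(\big(1+C\theta^{\sqrt\eps\,p/2}\big)^{3p}-1\Big)\,. \]
The implied constants do not depend on $\eps$. For $\eps$ small enough, all three bounds are exponentially small in $p$.
\end{proof}

On $K_{p,p}$ and on $K_{p+1}$, the $A$-pure configurations have total weight exactly $1$ for each admissible $A$. Distinct phases $A,B$ satisfy $\lam(A\cap B)\lam(A^*\cap B^*)<1$, so the configurations that are pure for two admissible phases have exponentially small weight. We recover Galvin's estimates in the form
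\begin{equation}\label{eq:candidates}
P_{K_{p,p}}=m+O(e^{-cp})\qquad\text{and}\qquad P_{K_{p+1}}=k+O(e^{-cp})\,.
\end{equation}

For the rest of this section assume $m\ge2$, and put
\[ \beta=\max\Big\{\log k,\ \frac{\log m}{2}\Big\}>0\,,\qquad \phi=\max\Big\{\frac{\log k}{d+1},\ \frac{\log m}{2d}\Big\}\ge\frac{\beta}{d+1}\,. \]
In the definition of $\phi$, the term belonging to $K$ exceeds the other by at least $c/d^2$. By \eqref{eq:candidates} we have $f(K)=\phi+O(e^{-cd})$. So Theorem~\ref{thm:main} will follow once we show that
\begin{equation}\label{eq:goal}
f(G)\le\phi-c/d^2\qquad\text{for every connected $d$-regular }G\ne K\,.
\end{equation}

To see that $d^{-2}$ is the right order, delete a Hamilton cycle from $K_{d+3}$ if $k^2>m$, and a perfect matching from $K_{d+1,d+1}$ otherwise. By \eqref{eq:candidates}, the resulting $d$-regular graph has free energy at least $\phi-O(d^{-2})$.

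\subsection{A decomposition into blocks}

We begin by fixing some constants. Let $\eta=(1-\theta)(\min_i\lam_i/\lam(Q))^2$. For phases $A,B$ and a spin $j$,
\begin{equation}\label{eq:eta}
\begin{aligned}
\sum_i\pi_A(i)J_{ij}&\le1-\eta&&\text{if }j\notin A^*,\\
\sum_{i,i'}\pi_A(i)\pi_B(i')J_{ii'}&\le1-\eta&&\text{if }B\not\subseteq A^*.
\end{aligned}
\end{equation}
If $k\ge2$, let $A_1,A_2$ be distinct symmetric phases. If $k\le1$, some phase is not symmetric, so we may choose a phase $A_1\not\subseteq A_1^*$ and put $A_2=A_1^*$. In both cases $U=A_1\cap A_2$ satisfies $\lam(U)^2<\lam(A_1)\lam(A_2)=1$. By \eqref{eq:onesite} there are constants $\delta,C_0>0$ such that every random spin satisfies
\begin{equation}\label{eq:U}
\Ent_\lam(\chi_v)\le-2\delta+C_0\,\P[\chi_v\notin U]\,.
\end{equation}
Finally, set $\eps=\min\{\eps_0,\ 1/10,\ \eta/(4m^2C_0)\}$.

Let $G$ be a $d$-regular graph with vertex set $V$, and write $e(X,Y)$ for the number of adjacent pairs in $X\times Y$. A \emph{block} is a non-empty set $W=L\cup M\subseteq V$ with
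\[ |L|,|M|\le(1+\eps)d\qquad\text{and}\qquad e(L,V\setminus M)+e(M,V\setminus L)\le\eps d\,, \]
where either $L\cap M=\emptyset$ (a \emph{biclique block}), or $L=M$ and $k\ge2$ (a \emph{clique block}). At most $\eps d$ edges leave a block. By regularity,
\begin{equation}\label{eq:balance}
d\,(|L|-|M|)=e(L,V\setminus M)-e(M,V\setminus L)\,,
\end{equation}
which forces $|L|=|M|$. The graph $G[W]$ is $(d,\eps_0)$-dense. For each admissible phase $A$, the $A$-pure configurations on $W$, weighted by their activities alone, form a product \emph{probability} measure, with marginals $\pi_A$ on $L$ and $\pi_{A^*}$ on $M$.

Let $m_W\ge2$ be the number of admissible phases, so $m_W=m$ for a biclique block and $m_W=k$ for a clique block. As $|L|\ge(1-\eps)d>\eps d$, some vertex of $L$ has all its neighbours in $M$. Hence biclique blocks have at least $2d$ vertices and clique blocks have at least $d+1$. In both cases
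\begin{equation}\label{eq:blocksize}
\log m_W\le\phi\,|W|\,.
\end{equation}

The main work is to bound the contribution of a set containing no block. For $R\subseteq V$ write
\[ F=G[R]\,,\qquad r=|R|\,,\qquad b=e(R,V\setminus R)\,, \]
and let $d_v$ be the degree of $v$ in $F$. Let $\chi$ be any random configuration on $F$ whose weight is almost surely positive. Independently of $\chi$, give the vertices of $R$ independent uniform times $t_v\in[0,1]$. Define
\[ h_v=\Ent_\lam\big(\chi_v\mid(\chi_u)_{u\,:\,t_u<t_v}\big)\qquad\text{and}\qquad I_{uv}=\E\log J_{\chi_u\chi_v}\le0\,. \]
Here the entropy is computed with the times held fixed, so $h_v$ is a bounded function of the times alone. Put
\[ \Psi=\sum_{uv\in E(F)}\big(\E h_u+\E h_v+d\,I_{uv}\big)\,. \]

\begin{prop}\label{prop:remainder}
There is $\kappa>0$ such that for all large $d$, and all $G$, $R$ and $\chi$ as above, if $R$ contains no block then
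\[ \Psi\le(\beta-\kappa)r+\delta b\,. \]
\end{prop}

We prove this in Sections~\ref{sec:local}--\ref{sec:find}. First we deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G\ne K$ be connected and $d$-regular, with $n$ vertices. We prove \eqref{eq:goal}, and may assume $P_G>0$.

Suppose first that $V$ is itself a block. Then $P_G\le m_V+e^{-cd}$ by Lemma~\ref{lem:dense}. This gives \eqref{eq:goal} if the block is not of the same kind as $K$, and also if it is of the same kind and $n>|V(K)|$. Since $G\ne K$, the only other possibility is that $K=K_{d,d}$, that $V$ is a biclique block with $n=2d$, and that one side, say $L$, contains an edge. Now $k^2\le m$, so $k<m$ and there is a phase $A\not\subseteq A^*$. By \eqref{eq:eta} the $A$-pure configurations have weight at most $1-\eta$. Thus $P_G\le m-\eta+e^{-cd}$, and \eqref{eq:goal} holds.

Now suppose that $V$ is not a block. Take a maximal family of disjoint blocks, say $N$ of them, and let $R$ be the set of uncovered vertices. Then $R$ contains no block. Call two blocks of the family adjacent if an edge joins them, and choose a maximal matching of adjacent blocks, with $N'$ pairs. A \emph{unit} is an unmatched block or the union of a matched pair. Since $G$ is connected, each unmatched block sends an edge to $R$ or to a matched block. Therefore
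\begin{equation}\label{eq:count}
N\le b+(2+2\eps d)N'\le b+dN'\qquad\text{and}\qquad n\le r+3dN\,.
\end{equation}

Draw $\chi$ with probability proportional to $w_G(\chi)$, and let $a_u=\P[\chi_u\notin U]$. For a unit $X$, let $Z_X=Z_X(\chi_R)$ be the total weight of the configurations on $X$, including the interactions on the edges from $X$ to $R$. We use the equality case of \eqref{eq:gibbs} for the law of $\chi_R$, and then ignore the edges between units. This gives
\[ \log P_G\le\Ent_\lam(\chi_R)+\sum_{uv\in E(F)}I_{uv}+\sum_X\E\log Z_X\,. \]
By the chain rule $\Ent_\lam(\chi_R)=\sum_{u\in R}\E h_u$, so the first two terms add up to $\Psi/d+\sum_{u\in R}(1-d_u/d)\,\E h_u$. Since $h_u\le\Ent_\lam(\chi_u)$, inequality \eqref{eq:U} gives
\begin{equation}\label{eq:split}
\log P_G\le\frac{\Psi-2\delta b}{d}+\sum_X\Lambda_X\,,\qquad\text{where}\quad\Lambda_X=\E\log Z_X+\frac{C_0}{d}\sum_{u\in R}e(\{u\},X)\,a_u\,.
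\end{equation}

Let $X=W$ be an unmatched block, and let $uv$ be an edge with $u\in R$ and $v\in W$. If $\chi_u\notin U$, then $\chi_u\notin A_i$ for some $i\in\{1,2\}$. Some admissible phase of $W$ gives $v$ the marginal $\pi_{A_i^*}$, and by \eqref{eq:eta} its pure configurations contribute at most $1-\eta$ to $Z_W$. With Lemma~\ref{lem:dense} we get
\[ Z_W\le m_W+e^{-cd}-\eta\,\one_{\chi_u\notin U}\,. \]
Let $a$ be the largest $a_u$ over the neighbours $u\in R$ of $W$, with $a=0$ if there are none. Then
\[ \Lambda_W\le\log m_W+e^{-cd}-\frac{\eta a}{m}+C_0\eps a\le\log m_W+e^{-cd}\,. \]

Next let $X=W\cup W'$ be a matched pair, joined by an edge $vv'$. We can choose admissible phases of the two blocks giving $v$ and $v'$ marginals $\pi_A$ and $\pi_B$ with $B\not\subseteq A^*$. Indeed, if $k\ge2$ we take $(A,B)=(A_1,A_2)$, and otherwise both blocks are biclique blocks and we take $A=B=A_1$. By \eqref{eq:eta} and Lemma~\ref{lem:dense}, $Z_X\le m_Wm_{W'}-\eta+O(e^{-cd})$. As $2C_0\eps\le\eta/(2m^2)$, we obtain
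\[ \Lambda_X\le\log m_W+\log m_{W'}-\frac{\eta}{2m^2}+O(e^{-cd})\,. \]

Insert these bounds into \eqref{eq:split}, and apply \eqref{eq:blocksize} and Proposition~\ref{prop:remainder}:
\[ \log P_G\le\frac{(\beta-\kappa)r}{d}+\phi\,(n-r)-\frac{\delta b}{d}-\frac{\eta N'}{2m^2}+O(Ne^{-cd})\,. \]
For large $d$ we have $(\beta-\kappa)/d\le\phi-\kappa/(2d)$. The two inequalities in \eqref{eq:count} now give
\[ \log P_G\le\phi n-c\,\frac{r+N}{d}\le\phi n-\frac{cn}{3d^2}\,.\qedhere \]
\end{proof}

\subsection{A local inequality}\label{sec:local}

We regard distributions on $Q$ as vectors, with the Euclidean norm. Let $4\gamma$ be the least distance between $\pi_A$ and $\pi_B$ for distinct phases $A,B$. Let $K_{p,p}$ have sides $L$ and $M$, and write $w=w_{K_{p,p}}$. For a distribution $\nu$ on its configurations, let $\nu_x$ be the marginal at the vertex $x$, and put
\[ \F(\nu)=\sum_\xi\nu(\xi)\log\frac{w(\xi)}{\nu(\xi)}\,. \]
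By \eqref{eq:gibbs} and \eqref{eq:candidates}, $\F(\nu)\le C$ for all $p$ and $\nu$. When only one phase is possible, the constant disappears and each incorrect marginal has a cost.

\begin{lemma}\label{lem:local}
There is $c_0>0$ such that the following holds for large $p$. Let $A$ be a phase, and let $\mathcal E$ be the event that the empirical distribution of the spins on $M$ is at distance at least $\gamma$ from $\pi_{B^*}$ for every phase $B\ne A$. If $\nu(\mathcal E)\ge1-p^{-2}$, then
\[ \F(\nu)\le O(1/p)-c_0\Big(\sum_{x\in L}\|\nu_x-\pi_A\|^2+\sum_{x\in M}\|\nu_x-\pi_{A^*}\|^2\Big)\,. \]
\end{lemma}

\begin{proof}
On the $B$-pure configurations, $w$ agrees with the product measure $\Pi_B=\pi_B^{\otimes L}\otimes\pi_{B^*}^{\otimes M}$. For $B\ne A$, Hoeffding's inequality shows that $\Pi_B(\mathcal E)$ is exponentially small. So by Lemma~\ref{lem:dense}, the configurations in $\mathcal E$ that are not $A$-pure have total weight at most $e^{-c_1p}$, for some $c_1>0$.

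Let $\pi_x$ be the marginal of $\Pi_A$ at $x$, and put
\[ z_x=\nu_x-\pi_x\,,\qquad D=\sum_x\|z_x\|^2\,,\qquad Y(\xi)=\sum_x\big(z_x(\xi_x)-\langle z_x,\pi_x\rangle\big)\,. \]
Then $|Y|\le4p$ and $\E_\nu Y=D$. Under $\Pi_A$ the terms of $Y$ are independent with mean zero, and the term for $x$ lies in an interval of length $2\|z_x\|$. By Hoeffding's lemma, $\E_{\Pi_A}e^{\tau Y}\le e^{\tau^2D/2}$ for all $\tau$.

Take $\tau=\min\{1,c_1/8\}$, and let $g=\tau Y$ on $\mathcal E$ and $g=-p$ elsewhere. Then $\E_\nu g\ge\tau D-5/p$. Applying \eqref{eq:gibbs} to $we^g$ gives
\[ \F(\nu)+\E_\nu g\le\log\big(e^{\tau^2D/2}+e^{4\tau p-c_1p}+e^{-p}P_{K_{p,p}}\big)\le\frac{\tau D}{2}+O(1/p)\,. \]
The lemma follows with $c_0=\tau/2$.
\end{proof}

\subsection{The entropy of the phases}

Suppose that Proposition~\ref{prop:remainder} is false. Then there is a sequence of instances with $d\to\infty$ and $r\ge1$, in which $R$ contains no block and
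\begin{equation}\label{eq:assume}
\Psi\ge(\beta-o(1))r+\delta b\,.
\end{equation}
We will find a block in $R$. Asymptotic notation refers to this sequence and is uniform over vertices. We write $N(v)$ for the neighbourhood of $v$ in $F$.

Let $s=d^{-9/10}$ and $S=\{v\in R:t_v\le s\}$. For $v\in R$, let $\mu_v$ be the conditional law of $\chi_v$ given $(S,\chi_S)$. Let $\sigma_v$ be the phase $A$ for which $\pi_{A^*}$ is nearest to the empirical distribution of $\chi$ on $S\cap N(v)$. Ties, and the case $S\cap N(v)=\emptyset$, are decided by a fixed rule. Both $\mu_v$ and $\sigma_v$ are functions of $(S,\chi_S)$.

Let $R_0=\{v\in R:d_v\ge d/2\}$. The set $R\setminus R_0$ has at most $2b/d$ vertices and meets at most $b$ edges of $F$. For $u\in N(v)$ put
\[ X(u,v)=\|\mu_v-\pi_{\sigma_v}\|^2+\|\mu_u-\pi_{\sigma_v^*}\|^2\le4\,,\qquad D(u,v)=\E\big[X(u,v)\one_{u,v\notin S}\big]\,, \]
and let
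\[ \Delta=\sum_{v\in R_0}\sum_{u\in N(v)}D(u,v)\,. \]
Finally, let $\Theta=\E\sum_{v\in S}h_v$. By the chain rule, $\Theta$ is the average of $\Ent_\lam(\chi_T)$ over sets $T$ distributed as $S$.

\begin{claim}\label{claim:sample}
$\Psi\le d\,\Theta-c\Delta+o(r+b)$.
\end{claim}

\begin{proof}
For $v\notin S$ define
\[ N_v=\{u\in N(v):s<t_u<t_v\}\qquad\text{and}\qquad T_v=\sum_{u\in N_v}(h_u+h_v+d\,I_{uv})\,. \]
Let $uv$ be an edge of $F$. With all other times fixed, $h_v$ and $\one_{u\notin S}$ are non-decreasing functions of $t_u$, so they are non-negatively correlated. Hence
\[ \E[h_v\one_{v\notin S}]\le\frac{\E[h_v\one_{u,v\notin S}]}{1-s}\,. \]
Also $I_{uv}\le(1-s)I_{uv}=\E[I_{uv}\one_{u,v\notin S}]/(1-s)$. Summing over edges,
\begin{equation}\label{eq:stars}
\Psi\le\sum_{v\in R}d_v\,\E[h_v\one_{v\in S}]+\frac1{1-s}\sum_{v\in R}\E[T_v\one_{v\notin S}]\,.
\end{equation}
The first sum is $d\,\Theta+O(sb)$.

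Fix the times, with $v\notin S$, and let $p=|N_v|$. By the chain rule, and since $p\le d$ and $I_{uv}\le0$,
\begin{equation}\label{eq:Tv}
T_v\le\Ent_\lam(\chi_{N_v}\mid\chi_S)+p\Ent_\lam(\chi_v\mid\chi_{N_v},\chi_S)+p\sum_{u\in N_v}I_{uv}\,.
\end{equation}
Given $\chi_S$, form a random configuration on $K_{p,p}$ as follows. Put $\chi_{N_v}$ on the side $M$. On the side $L$, put $p$ independent samples from the law of $\chi_v$ given $(\chi_{N_v},\chi_S)$. Let $\nu$ be the resulting distribution. The right side of \eqref{eq:Tv} is exactly the average of $\F(\nu)$ over $\chi_S$. In particular $T_v\le C$, so the vertices outside $R_0$ contribute at most $O(b/d)$ to the second sum in \eqref{eq:stars}.

Now let $v\in R_0$. The marginals of $\nu$ are $\mu_v$ on $L$ and $(\mu_u)_{u\in N_v}$ on $M$. Put
\[ Y_v=\F(\nu)+c_0\sum_{u\in N_v}X(u,v)\le C(1+p)\,. \]
We show that $\E[Y_v\one_{v\notin S}]\le o(1)$. The range $s<t_v<2s$ contributes at most $Cs(1+sd)=o(1)$.

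Given $\chi$ and a value $t_v\ge2s$, each of $N_v$ and $S\cap N(v)$ is a binomial random subset of $N(v)$ with expected size at least $d^{1/10}/2$. Let $\mathcal G$ be the event that both sets have at least $d^{1/10}/4$ elements, and that the empirical distribution of $\chi$ on each is within $\gamma/2$ of that on $N(v)$. By Chernoff's bound, $\mathcal G$ fails with probability at most $\exp(-cd^{1/10})$. By the definition of $\sigma_v$, the empirical distribution on $S\cap N(v)$ is at distance at least $2\gamma$ from $\pi_{B^*}$ for each phase $B\ne\sigma_v$. So $\mathcal G$ implies the event $\mathcal E$ of Lemma~\ref{lem:local} with $A=\sigma_v$.

By Markov's inequality, in the range $t_v\geq 2s$ and outside an event of probability at most $d^2\exp(-cd^{1/10})$, the conditional probability of $\mathcal G$ given the times and $\chi_S$ is at least $1-d^{-2}$. In that case $p\ge d^{1/10}/4$, and Lemma~\ref{lem:local} gives $Y_v\le o(1)$. The exceptional event contributes $o(1)$, because $Y_v\le O(d)$. This proves that $\E[Y_v\one_{v\notin S}]\le o(1)$.

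Given $(S,\chi)$ with $u,v\notin S$, the event $t_u<t_v$ has probability $1/2$. It follows that
\[ \E[T_v\one_{v\notin S}]\le o(1)-\frac{c_0}{2}\sum_{u\in N(v)}D(u,v)\,. \]
Substituting into \eqref{eq:stars} proves the claim.
\end{proof}

Together with \eqref{eq:assume}, the claim gives
\begin{equation}\label{eq:lower}
(\beta-o(1))r+c\,(b+\Delta)\le d\,\Theta\,.
\end{equation}
Trivially $\Theta=O(sr)$, so as a first estimate $b+\Delta=O(sdr)$.

For an edge $uv$ of $F$, let $\rho(uv)=\P[\sigma_u\ne\sigma_v^*]$. If $\sigma_u\ne\sigma_v^*$, then $\mu_u$ is at distance at least $2\gamma$ from one of $\pi_{\sigma_u}$ and $\pi_{\sigma_v^*}$, and so $X(u,v)+X(v,u)\ge4\gamma^2$. Thus $\rho(uv)\le2s+C(D(u,v)+D(v,u))$. At most $b$ edges of $F$ meet $R\setminus R_0$, and we conclude that
\begin{equation}\label{eq:rho}
\sum_{uv\in E(F)}\max\{\rho(uv)-2s,\,0\}\le C(b+\Delta)\,,\qquad\text{whence}\qquad\sum_{uv\in E(F)}\rho(uv)=O(sdr)\,.
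\end{equation}

We next bound $\Theta$ by the entropy of the random phases $(\sigma_v)_{v\in R}$, whose randomness comes from both $S$ and $\chi$. Take fresh independent uniform times $t'_v$, and define
\[ g_v=\E_{t'}\Big[\one_{t'_v\le s}\,\Ent\big(\sigma_v\mid(\sigma_u)_{u\,:\,t'_u<t'_v}\big)\Big]\,. \]

\begin{claim}\label{claim:phases}
$\Theta\le\sum_{v\in R}g_v+o(r/d)$.
\end{claim}

\begin{proof}
For every fixed $T\subseteq R$,
\[ \Ent_\lam(\chi_T)\le\Ent(\sigma_T)+\sum_{v\in T}\Ent_\lam(\chi_v\mid\sigma_v)\,. \]
Averaging over $T=\{v:t'_v\le s\}$ gives
\begin{equation}\label{eq:theta}
\Theta\le\sum_vg_v+s\sum_v\Ent_\lam(\chi_v\mid\sigma_v)\,.
\end{equation}
Apply \eqref{eq:onesite} conditionally on $\sigma_v$, to the set $\sigma_v$ and with $y=\log d$:
\begin{equation}\label{eq:given}
\Ent_\lam(\chi_v\mid\sigma_v)\le\E\log\lam(\sigma_v)+O(1/d)+\P[\chi_v\notin\sigma_v]\log d\,.
\end{equation}
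We have $\lam(\sigma_u)\lam(\sigma_v)=1$ whenever $\sigma_u=\sigma_v^*$. So by \eqref{eq:rho},
\[ \sum_v\E\log\lam(\sigma_v)=\frac1d\sum_{uv\in E(F)}\E\log\big(\lam(\sigma_u)\lam(\sigma_v)\big)+O(b/d)=O(sr)\,. \]
Next, $\E\|\mu_v-\pi_{\sigma_v}\|^2\le D(u,v)+4s$ for each $u\in N(v)$. Averaging over $u$ when $v\in R_0$, we get
\[ \sum_v\E\|\mu_v-\pi_{\sigma_v}\|^2\le\frac{2\Delta}{d}+4sr+\frac{4b}{d}=O(sr)\,. \]
Now $\P[\chi_v\notin\sigma_v]=\E\,\mu_v(Q\setminus\sigma_v)\le\sqrt q\,\E\|\mu_v-\pi_{\sigma_v}\|$. By Cauchy--Schwarz, $\sum_v\P[\chi_v\notin\sigma_v]=O(r\sqrt s)$. Summing \eqref{eq:given} over $v$, the last term of \eqref{eq:theta} is at most $O(rs^{3/2}\log d)=o(r/d)$.
\end{proof}

\subsection{Finding a block}\label{sec:find}

By \eqref{eq:lower} and Claim~\ref{claim:phases},
\begin{equation}\label{eq:key}
(\beta-o(1))r+c\,(b+\Delta)\le\sum_{v\in R}d\,g_v\,.
\end{equation}
Define a pseudometric on $R$, and its balls, by
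\[ \dist(u,v)=\min\big\{\P[\sigma_u\ne\sigma_v],\ \P[\sigma_u\ne\sigma_v^*]\big\}\,,\qquad\Gamma_v(x)=\{u\in R:\dist(u,v)\le x\}\,. \]
If $\dist(u,v)\le x\le1/2$, then Fano's inequality gives
\[ \Ent(\sigma_v\mid\sigma_u)\le\psi(x)\coloneqq x\log\frac mx+(1-x)\log\frac1{1-x}\,. \]
Fix a constant $\alpha>0$ with $6\alpha\le1/m$ and $\psi(6\alpha)\le\beta/2$, and let $\zeta=d^{-1/5}$.

\begin{claim}\label{claim:good}
We have $b+\Delta=o(r)$. Moreover, at least $r/2$ vertices $v$ satisfy one of the following:
\begin{enumerate}
\item[(1)] $k\ge2$, and both $\Gamma_v(2\zeta)$ and $\Gamma_v(6\alpha)$ have $(1+o(1))d$ vertices;
\item[(2)] $\P[\sigma_v\ne\sigma_v^*]>5\alpha$, and both $\Gamma_v(2\zeta)$ and $\Gamma_v(6\alpha)$ have $(2+o(1))d$ vertices.
\end{enumerate}
\end{claim}

\begin{proof}
Call an edge $uv$ of $F$ \emph{tight} if $\rho(uv)\le\zeta$. By \eqref{eq:rho} and the bound $b=O(sdr)$, only $O(d^{3/10}r)$ edges of $G$ meet $R$ without being tight. Call a vertex \emph{full} if it meets at least $d-d^{9/10}$ tight edges. All but $O(d^{-3/5}r)$ vertices of $R$ are full. Call a full vertex \emph{typical} if a tight edge joins it to another full vertex. A full vertex that is not typical sends at least $d/2$ edges to vertices of $R$ that are not full. So all but $O(d^{-3/5}r)$ vertices of $R$ are typical. Since $d\,g_v\le ds\log m=O(d^{1/10})$, the other vertices contribute $o(r)$ to the sum in \eqref{eq:key}.

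Let $v$ be typical, and fix a tight edge $uv$ with $u$ full. Every vertex joined to $u$ or $v$ by a tight edge lies in $\Gamma_v(2\zeta)$. Say that $v$ has \emph{type $1$} if some vertex is joined to both $u$ and $v$ by tight edges, and \emph{type $2$} otherwise. For type $1$, going round the tight triangle shows that $\P[\sigma_v\ne\sigma_v^*]\le3\zeta$, so $k\ge1$ and $\Ent(\sigma_v)\le\log k+o(1)$. For type $2$ we use $\Ent(\sigma_v)\le\log m$. Thus a vertex of type $i$ satisfies
\begin{equation}\label{eq:type}
\Ent(\sigma_v)\le i\beta+o(1)\qquad\text{and}\qquad|\Gamma_v(6\alpha)|\ge|\Gamma_v(2\zeta)|\ge(i-o(1))d\,.
\end{equation}

In the order given by $t'$, the vertex $v$ comes first in $\Gamma_v(x)$ with probability $1/|\Gamma_v(x)|$. We distinguish whether $v$ is first in $\Gamma_v(6\alpha)$, first in $\Gamma_v(2\zeta)$ only, or first in neither. This gives
\[ g_v\le\frac{\Ent(\sigma_v)}{|\Gamma_v(6\alpha)|}+\frac\beta2\Big(\frac1{|\Gamma_v(2\zeta)|}-\frac1{|\Gamma_v(6\alpha)|}\Big)+s\,\psi(2\zeta)\,. \]
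Put $x_v=d/|\Gamma_v(6\alpha)|$. Since $ds\,\psi(2\zeta)=o(1)$, for $v$ of type $i$ we obtain
\begin{equation}\label{eq:gv}
d\,g_v\le\beta-\big(i\beta-\Ent(\sigma_v)\big)x_v-\Big(i-\frac12\Big)\beta\Big(\frac1i-x_v\Big)+o(1)\,.
\end{equation}
By \eqref{eq:type}, each of the two subtracted terms is at least $-o(1)$. So $d\,g_v\le\beta+o(1)$ for all typical $v$. Comparing with \eqref{eq:key}, we find that $b+\Delta=o(r)$, and that at least $r/2$ typical vertices have $d\,g_v\ge\beta-o(1)$.

For such a vertex, \eqref{eq:gv} forces $x_v\ge1/i-o(1)$ and then $\Ent(\sigma_v)\ge i\beta-o(1)$. The first inequality and \eqref{eq:type} give the stated sizes of the balls. If $i=1$, the second gives $\log k\ge\beta-o(1)$, so $k\ge2$. If $i=2$, it gives
\[ 2\beta-o(1)\le\Ent(\sigma_v)\le\log m\le2\beta\,. \]
Hence $\log m=2\beta\ge2\log k$, so $k<m$. Also the law of $\sigma_v$ is within $o(1)$ of uniform on the $m$ phases. Therefore $\P[\sigma_v\ne\sigma_v^*]\ge1/m-o(1)>5\alpha$.
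\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:remainder}]
We continue under the assumption \eqref{eq:assume}. Call the vertices given by Claim~\ref{claim:good} \emph{good}. Call an edge of $G$ meeting $R$ \emph{short} if it lies in $F$ and has $\rho\le\alpha$, and \emph{long} otherwise. Since $b+\Delta=o(r)$, the first inequality in \eqref{eq:rho} shows that there are $o(r)$ long edges.

Each vertex lies in $\Gamma_v(3\alpha)$ for at most $3d$ good vertices $v$, because if $v_0$ is one of them then all of them lie in $\Gamma_{v_0}(6\alpha)$. There are at least $r/2$ good vertices, so by averaging there is a good $v$ such that $W=\Gamma_v(3\alpha)$ meets only $o(d)$ long edges.

Let $u\in W$. It meets $d-o(d)$ short edges, and their other ends lie in $\Gamma_v(4\alpha)$. Only $o(d)$ vertices of this ball lie outside $\Gamma_v(2\zeta)$. So some short edge joins $u$ to $\Gamma_v(2\zeta)$, and
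\[ \dist(u,v)\le\alpha+2\zeta\le2\alpha\,. \]
It follows that no short edge leaves $W$. In case (1) of Claim~\ref{claim:good}, $W$ is therefore a clique block.

In case (2), write $W=L\cup M$, where
\[ L=\{u\in W:\P[\sigma_u\ne\sigma_v]\le2\alpha\}\,,\qquad M=\{u\in W:\P[\sigma_u\ne\sigma_v^*]\le2\alpha\}\,. \]
A vertex in $L\cap M$, or a short edge inside $L$ or inside $M$, would give $\P[\sigma_v\ne\sigma_v^*]\le5\alpha$. So $L$ and $M$ are disjoint, and every short edge meeting $W$ joins $L$ to $M$. Hence $e(L,V\setminus M)+e(M,V\setminus L)=o(d)$. By \eqref{eq:balance}, $|L|=|M|=(1+o(1))d$, and $W$ is a biclique block.

In both cases $R$ contains a block, which is a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{A single phase}

When $m=1$ there is no entropy in the choice of phase, and the comparison between graphs is decided by exponentially rare configurations. We use the following inequality of Sah, Sawhney, Stoner and Zhao \cite[Theorem~1.9 and the remark after it]{SSSZ}. For every spin system, and every triangle-free graph $F$ with degrees $d_v\ge1$,
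\begin{equation}\label{eq:SSSZ}
P_F\le\prod_{uv\in E(F)}P_{K_{d_u,d_v}}^{1/(d_ud_v)}\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:single}(a)]
Normalise as in Section~\ref{sec:prelim}. The unique phase $A$ is symmetric, so $\lam(A)=1$ and $f(G)\ge0$ for every $G$.

Split the vertices of a $d$-regular graph $G$ into two classes uniformly at random. A given vertex has between $(1-\eps_0)d/2$ and $(1+\eps_0)d/2$ neighbours in the other class, except with probability exponentially small in $d$. Each of these events is independent of all but $O(d^2)$ of the others, so by the local lemma they all hold for some partition. Let $F$ be the bipartite graph formed by the edges between its classes.

Each $K_{d_u,d_v}$ in \eqref{eq:SSSZ} is then $(d/2,\eps_0)$-dense, and its pure configurations have total weight $1$. By Lemma~\ref{lem:dense}, its partition function is at most $1+e^{-cd}$. Hence $0\le f(G)\le f(F)\le e^{-cd}$.
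\end{proof}

For part (b) we use a theorem of Bollob\'as \cite{bollobas}: an $\ell$-colourable graph on $n$ vertices with minimum degree greater than $\frac{3\ell-5}{3\ell-2}\,n$ is uniquely $\ell$-colourable, and so has exactly $\ell!$ proper $\ell$-colourings.

\begin{proof}[Proof of Theorem~\ref{thm:single}(b)]
Let $H$ be the disjoint union of $K_\ell$ and a fully looped clique on $a=\ell^{2\ell^2}$ vertices, with all activities equal to $1$. The looped clique is the only phase. For a connected graph $G$ on $n$ vertices,
\begin{equation}\label{eq:union}
f(G)=\log a+\frac1n\log\Big(1+\frac{\hom(G,K_\ell)}{a^n}\Big)\,.
\end{equation}
Let $T$ be the $d$-regular complete $\ell$-partite graph. It has $n_0=\ell d/(\ell-1)$ vertices and $\ell!$ proper $\ell$-colourings.

Let $G\ne T$ be connected and $d$-regular. If $G$ is not $\ell$-colourable, then $f(G)=\log a<f(T)$. Otherwise each colour class has at most $n-d$ vertices, so $n\ge n_0$. Equality would force $G=T$, so $n>n_0$. By \eqref{eq:union}, it now suffices to show that
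\[ \hom(G,K_\ell)\le\ell!\,a^{n-n_0}\,. \]
If $d>\frac{3\ell-5}{3\ell-2}\,n$, this follows from Bollob\'as's theorem. If not, then
\[ \frac{n_0}{n}\le\frac{\ell(3\ell-5)}{(\ell-1)(3\ell-2)}\le1-\frac1{2\ell^2}\,, \]
and so $\hom(G,K_\ell)\le\ell^n\le a^{n-n_0}$.
\end{proof}

Seven vertices are enough to refute Conjecture~\ref{conj:sernau}. Take $\ell=3$ and $a=4$ in \eqref{eq:union}, and let $d\ge4$ be even. Then $f(K_{d+1})=\log4$, and since $\hom(K_{d,d},K_3)=6\cdot2^d-6$,
\[ f(K_{d,d})<\log4+\frac1{2d}\log(1+6\cdot8^{-d})<\log4+\frac2{3d}\log(1+6\cdot8^{-d})=f(K_{d/2,d/2,d/2})\,. \]

We have not determined the maximisers for a general system with one phase. Every connected maximiser found in this paper has at most $2d$ vertices, which suggests the following.

\begin{question}
Fix a spin system with $m=1$. For all large $d$, is the supremum of $f$ over $d$-regular graphs attained by a graph with $O(d)$ vertices?
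\end{question}

\end{document}
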